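\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Real}{\textsc{SFM-Real}}
\newcommand{\Int}{\textsc{SFM-Integer}}
\newcommand{\Compact}{\textsc{SFM-Compact}}
\newcommand{\Compress}{\textsc{Compress}}
\newcommand{\Encode}{\textsc{Encode}}

\begin{document}

\title{Ascending-Price Algorithms for Submodular Function Minimization\\ in Nearly Linear Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
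We give a deterministic polynomial-time algorithm that minimizes a submodular function on $n$ elements using $O(n\log n)$ bits of working memory, whenever the function values are integers of polynomial length. For values bounded by $M$ the memory is $O(n\log(n+\log M))$ bits. Writing down a single query already takes $n$ bits. To our knowledge this is the first polynomial-time algorithm for the problem with subquadratic memory. Earlier ones store an ellipsoid, a system of cuts, a list of orderings or a partial order.

The algorithm is an ascending-price process of the kind that Bei, Garg and Hoefer designed for unknown markets. We show that every base polytope is the range of the aggregate demand of a market with weak gross substitutes, and that this demand can be evaluated exactly with $O(n^2)$ queries. A price vector then replaces the convex combination of extreme bases that combinatorial algorithms have maintained since the work of Cunningham.
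\end{abstract}

\section{Introduction}

Submodular function minimization (SFM) is a basic problem of combinatorial optimization. It contains minimum cuts in graphs and hypergraphs, membership in matroid polytopes, and the dual of matroid intersection. Gr\"otschel, Lov\'asz and Schrijver~\cite{GLS81} solved it in polynomial time by the ellipsoid method. Combinatorial algorithms were found two decades later by Schrijver~\cite{Sch00} and by Iwata, Fleischer and Fujishige~\cite{IFF01}, and the running time has been improved many times since~\cite{Orl09,IO09,LSW15,Jia22}.

The memory requirement has stayed at least quadratic in the number $n$ of elements. Cutting-plane and rescaling methods keep an $n\times n$ matrix or about $n$ dense inequalities. Combinatorial methods follow Cunningham~\cite{Cun85} and keep a point of the base polytope as a convex combination of about $n$ or more vertices, each given by an ordering of the ground set. Several strongly polynomial methods also keep a partial order, which takes $\Theta(n^2)$ bits. Subgradient methods need only $O(n)$ numbers, but they are pseudopolynomial~\cite{CLSW17,ALS20}.

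Fujishige~\cite{Fuj03} and McCormick~\cite{McC05} raised the problem of doing without Cunningham's representation. For general convex functions, Woodworth and Srebro~\cite{WS19} asked whether the quadratic memory of cutting-plane methods is necessary, and the known answers are discouraging~\cite{MSSV22,Bla24}. In particular, Blanchard~\cite{Bla24} showed that a deterministic algorithm with $n^{2-\Omega(1)}$ bits needs a number of separation queries polynomial in $1/\varepsilon$, rather than in $\log(1/\varepsilon)$, to solve feasibility problems of accuracy $\varepsilon\ge e^{-n^{o(1)}}$. The two problems meet in the following question, which does not depend on what one counts as a representation: Can a submodular function be minimized in polynomial time and nearly linear space?

We show that it can. The method comes from the work of Bei, Garg and Hoefer~\cite{BGH} on exchange markets with \emph{weak gross substitutes} (WGS), where raising some prices never lowers the demand for the other goods. Their algorithm sorts the goods by surplus, finds a gap, and raises the prices above the gap together. The $\ell_2$-norm of the surplus then converges geometrically. What matters for us is that the algorithm sees only prices and aggregate demand. It never learns the bundle of an individual agent, so it never has to store one. We build a market in which the individual bundles are the vertices of Cunningham's convex combination.

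\subsection{Model and Notation}

\paragraph{Submodular Functions}
Let $V=\{1,\dots,n\}$ with $n\ge2$. A function $f:2^V\to\Z$ is \emph{submodular} if $f(S)+f(T)\ge f(S\cup T)+f(S\cap T)$ for all $S,T\subseteq V$. Equivalently, the marginal value $f(S\cup\{i\})-f(S)$ does not increase as $S\subseteq V\setminus\{i\}$ grows. We assume $f(\emptyset)=0$ and $|f(S)|\le M$ for all $S$, where the integer $M\ge1$ is part of the read-only input. We put $N=n+\lceil\log_2M\rceil$, and polynomial time means time polynomial in $N$. For a vector $x$ we write $x(S)=\sum_{i\in S}x_i$, and $\one_S$ is the indicator vector of $S$.

\paragraph{Bases}
The \emph{base polytope} of a submodular function $h$ on a set $C$, with $h(\emptyset)=0$, is
\[
B(h)=\{x\in\R^C : x(S)\le h(S)\text{ for all }S\subseteq C,\ x(C)=h(C)\}.
\]
A linear order on $C$ defines the \emph{greedy vector} with entries $h(S_i\cup\{i\})-h(S_i)$, where $S_i$ is the set of elements before $i$. Every greedy vector lies in $B(h)$~\cite{Edm70}.

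\paragraph{Oracles and Space}
An algorithm writes a set $S$ as a string of $n$ bits and receives $f(S)$ on a read-only tape, which the next query overwrites. Output goes to a write-only tape. \emph{Space} is the number of all other writable bits, including those of the query. Charging for the answer tape as well would add $O(\log M)$ bits.

\subsection{Results and Contribution}

Our main result, Theorem~\ref{thm:main}, is a deterministic polynomial-time algorithm for SFM that uses $O(n\log N)$ bits. This is $O(n\log n)$ for all functions whose values have polynomially many bits. The same bounds hold for computing the minimum-norm base (Corollary~\ref{cor:apps}).

The market is constructed in Section~\ref{sec:market}. Its goods are the elements of $V$. It has an agent for every $t\in[0,1]$, who orders the goods by $p_i+ti$ and demands the greedy vector of that order. Submodularity gives the WGS property, and averaging over $t$ makes the demand continuous. Since two lines cross at most once, the agents use at most $\binom n2+1$ different orders. A sweep can therefore regenerate and add up all their bundles whenever the demand is needed. Every base is the demand at some prices (Corollary~\ref{cor:onto}), so $n$ numbers certify membership in the base polytope. The demand is still a convex combination of vertices, but the algorithm never stores, updates or reduces this combination.

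Running the ascending-price process on this market gives a short SFM algorithm that uses no linear algebra. With finitely many agents it keeps $O(n)$ integers of $O(\log(nM))$ bits and makes $O(n^5\log^2(nM))$ oracle calls (Theorem~\ref{thm:integer}).

If the values of $f$ have $n$ bits, then even one price vector takes quadratic space. Section~\ref{sec:compact} removes this obstacle. The demand is piecewise affine, and the pieces are cut out by $O(n^3)$ hyperplanes that do not depend on $f$. After each round we move the prices, almost without changing the demand, to a point that is determined by $O(n)$ equations with short names. We store these names and recompute every digit of a price when it is needed.

Our improvement concerns space only. Both algorithms are weakly polynomial and slower than the fastest known ones, and we make no attempt to optimize the degree of the polynomial in Theorem~\ref{thm:main}. We leave open whether nearly linear space is possible with a number of oracle calls independent of $M$.

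\subsection{Related Work}

The price update and the potential are adapted from Bei, Garg and Hoefer~\cite{BGH}, who build on algorithms for linear markets~\cite{DPSV08,DM15}. Our prices correspond to the logarithms of theirs. They also round the prices after each step, at a small loss in the potential, to a point that is fixed by simple relations. Section~\ref{sec:compact} follows this plan with different relations. Splitting at the \emph{largest} gap goes back to the matrix scaling algorithm of Linial, Samorodnitsky and Wigderson~\cite{LSW00}. We control the step by the total amount moved across the gap, as Dadush and Ramachandran~\cite{DR24} do for frame scaling.

The closest SFM algorithm is that of Iwata and Orlin~\cite{IO09}. It also uses a quadratic potential and a gap among the entries of a base. It keeps a list of orderings, each with its own distance labels, whereas all our orderings come from one vector. See~\cite{McC05} for a survey of combinatorial methods, and~\cite{LSW15,DVZ21,Jia22} for geometric ones. Recursive cutting-plane methods~\cite{BZJ23} save a factor $k$ in memory with a number of queries exponential in $k$.

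Smoothing by a random perturbation is a standard technique~\cite{DBW12}. With independent noise in each coordinate the expectation is normally estimated by sampling, at a cost polynomial in the inverse accuracy. Our perturbation is one-dimensional, which makes exact evaluation possible. The resulting orders form a part of an allowable sequence in the sense of Goodman and Pollack~\cite{GP80}. We have not seen this perturbation used for SFM.

The small-space tools of Section~\ref{sec:framework} are assembled from known parts: arithmetic in logarithmic space~\cite{CDL01,HAB02}, determinants from traces~\cite{Csa76}, and the usual procedure for moving from a feasible point to a vertex. Liu, Nguyen and Yang~\cite{LNY25} study linear systems in linear space with an emphasis on running time.

\section{Submodular Functions as WGS Markets}
\label{sec:market}

In this section we compute with exact real numbers and count only rounds. Appendix~\ref{app:integer} gives a version with integers, and Section~\ref{sec:compact} gives the version with the smallest space.

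The algorithm keeps a set $A$ of accepted elements and a nonempty set $C\subseteq V\setminus A$ of undecided ones. The pair $(A,C)$ is \emph{valid} if some minimizer of $f$ lies between $A$ and $A\cup C$. We write $h(S)=f(A\cup S)-f(A)$ for $S\subseteq C$. This function is submodular.

\begin{definition}
The \emph{market} $(A,C)$ has the set of goods $C$ and one agent for each $t\in[0,1]$. At prices $p\in\R^C$, let $S_i(t)=\{j\in C: p_j+tj<p_i+ti\}$ be the set of goods that agent $t$ ranks before $i$. The \emph{demand} for good $i$ and its \emph{surplus} are
\[
x_i(p)=\int_0^1\big(h(S_i(t)\cup\{i\})-h(S_i(t))\big)\,dt,
\qquad
s_i(p)=x_i(p)-\frac{h(C)}{|C|}.
\]
The \emph{potential} is $\Phi(p)=\|s(p)\|_2^2$.
\end{definition}

Demands may be negative. For a set $U\subseteq C$ and $\lambda\ge0$, the \emph{transfer}
\[
\varphi(\lambda)=\sum_{i\in U}\big(x_i(p)-x_i(p+\lambda\one_U)\big)
\]
is the demand that leaves $U$ when its prices rise by $\lambda$. The operation $\Compress(p)$ sorts the prices, moves the lowest to $0$, and replaces each difference $d$ between consecutive prices by $\min\{d,n\}$. Its result lies in $[0,n^2]^C$. We put $\Lambda=2n^2$.

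\begin{algorithm}[t]
\caption{\Real}
\DontPrintSemicolon
$A\leftarrow\emptyset$, $C\leftarrow V$, $p\leftarrow0$\;
\While{true}{
Sort the entries of $s(p)$. Let $g$ be the largest difference between consecutive entries, with $g=0$ if $|C|=1$.\;
\lIf{$g<1/n^3$}{\Return whichever of $A$ and $A\cup C$ has the smaller value}
Let $U$ be the set of goods above this gap, and let $L\leftarrow C\setminus U$.\;
\eIf{$\varphi(\Lambda)>g/2$}{
(\emph{Ascending round}) Find $\lambda$ with $g/4\le\varphi(\lambda)\le g/2$, and set $p\leftarrow p+\lambda\one_U$.\;
}{
(\emph{Splitting round}) Set $p\leftarrow p+\Lambda\one_U$.\;
If $x_j(p)\le0$ for all $j\in L$, set $(A,C)\leftarrow(A\cup L,U)$. Otherwise set $C\leftarrow L$.\;
Restrict $p$ to $C$.\;
}
$p\leftarrow\Compress(p)$\;
}
\end{algorithm}

Algorithm \Real\ raises the prices of the goods above the largest gap in the surpluses. If no increase moves much demand across the gap, it decides the elements on one side. We begin the analysis with three claims about the market.

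\begin{claim}\label{cl:base}
The demand $x(p)$ lies in $B(h)$, satisfies $|x_i(p)|\le2M$, and is continuous in $p$. In particular, the surpluses sum to zero.
\end{claim}

\begin{proof}
The lines $t\mapsto p_i+ti$ have distinct slopes. So for all but finitely many $t$ they have distinct values, and the integrand is a greedy vector of $h$. Its entries are differences of two values of $f$. Since $B(h)$ is closed and convex, it contains the average. For each such $t$ the integrand is locally constant in $p$, and continuity follows by dominated convergence.
\end{proof}

\begin{claim}[WGS]\label{cl:wgs}
Let $U\subseteq C$, $\lambda\ge0$ and $p'=p+\lambda\one_U$. Then $x_i(p')\le x_i(p)$ for $i\in U$, and $x_j(p')\ge x_j(p)$ for $j\notin U$. The decreases sum to $\varphi(\lambda)$, and so do the increases.
\end{claim}

\begin{proof}
For every $t$, the set $S_i(t)$ can only grow if $i\in U$, and $S_j(t)$ can only shrink if $j\notin U$. Submodularity gives the inequalities. The total demand equals $h(C)$ at both price vectors.
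\end{proof}

\begin{claim}\label{cl:gap}
Let $C=L\cup U$ be a partition into nonempty sets with $p_i\ge p_j+n$ for all $i\in U$ and $j\in L$, and let $x=x(p)$. Then $x(L)=h(L)$. The restrictions of $x$ to $L$ and to $U$ are the demands in the markets $(A,L)$ and $(A\cup L,U)$ at the restricted prices. Moreover, $\Compress$ does not change the demand at any price vector.
\end{claim}

\begin{proof}
Since $|t(i-j)|<n$, every agent ranks all of $L$ before all of $U$. This gives the first two statements. Under $\Compress$, the difference of two prices either stays the same, or keeps its sign and has absolute value at least $n$ both before and after. So no agent changes its ranking.
\end{proof}

The transfer is continuous and $\varphi(0)=0$, so the value $\lambda$ required in an ascending round exists. Every round starts with $p\in[0,n^2]^C$, so Claim~\ref{cl:gap} applies to $p+\Lambda\one_U$. The next two claims show that the output is correct.

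\begin{claim}\label{cl:split}
A splitting round turns a valid pair into a valid pair.
\end{claim}

\begin{proof}
Let $y=x(p+\Lambda\one_U)$. Then $y\in B(h)$ and $y(L)=h(L)$. By Claim~\ref{cl:wgs}, each entry of $y$ differs from that of $x(p)$ by at most $\varphi(\Lambda)\le g/2$. Hence $y_j\le y_i$ for all $j\in L$ and $i\in U$. Let $S$ minimize $h$, so that $A\cup S$ minimizes $f$. If $y\le0$ on $L$, then
\[
h(S\cup L)\le h(S)+h(L)-h(S\cap L)\le h(S)+y(L\setminus S)\le h(S),
\]
so $(A\cup L,U)$ is valid. Otherwise $y>0$ on $U$, and
\[
h(S\cap L)\le h(S)+h(L)-h(S\cup L)\le h(S)-y(S\setminus L)\le h(S),
\]
so $(A,L)$ is valid.
\end{proof}

\begin{claim}\label{cl:stop}
If $(A,C)$ is valid and $g<1/n^3$ at some prices $p$, then $A$ or $A\cup C$ minimizes $f$.
\end{claim}

\begin{proof}
Let $m=|C|$. The surpluses sum to zero, so $|s_i(p)|\le(m-1)g$ for all $i$. For every $S\subseteq C$,
\[
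h(S)\ge\sum_{i\in S}x_i(p)\ge\frac{|S|}{m}h(C)-m(m-1)g>\frac{|S|}{m}h(C)-\frac1n .
\]
Thus the integer $m\,h(S)-|S|\,h(C)$ exceeds $-1$, and so it is nonnegative. It follows that $h(S)\ge\min\{0,h(C)\}$.
\end{proof}

The following lemma is the source of geometric convergence.

\begin{lemma}\label{lem:potential}
At the start of a round, $g^2/2\le\Phi(p)\le n^3g^2$. For every $\lambda\ge0$, with $\varphi=\varphi(\lambda)$,
\begin{equation}\label{eq:drop}
\Phi(p+\lambda\one_U)\le\Phi(p)-2\varphi(g-\varphi).
\end{equation}
An ascending round multiplies the potential by at most $1-3/(8n^3)$. A splitting round does not increase it.
\end{lemma}

\begin{proof}
Write $s=s(p)$. Two entries of $s$ differ by $g$, and all entries have absolute value at most $ng$. This gives the first statement. Let $d_i\ge0$ be the absolute change in the demand for good $i$. By Claim~\ref{cl:wgs} we have $d(U)=d(L)=\varphi$, and
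\begin{align*}
\Phi(p)-\Phi(p+\lambda\one_U)
&=2\sum_{i\in U}d_is_i-2\sum_{j\in L}d_js_j-\sum_{i\in C}d_i^2\\
&\ge2\varphi\Big(\min_{i\in U}s_i-\max_{j\in L}s_j\Big)-2\varphi^2=2\varphi(g-\varphi).
\end{align*}
In an ascending round, $g/4\le\varphi\le g/2$, so the decrease is at least $3g^2/8\ge3\Phi(p)/(8n^3)$.

In a splitting round, \eqref{eq:drop} shows that the price increase does not raise the potential. By Claim~\ref{cl:gap}, the remaining goods have the same demands in the new market. The new potential is the sum of the squared deviations of these demands from their mean. This is at most the sum of their squared deviations from the old mean. In both kinds of round, $\Compress$ has no effect on the potential.
\end{proof}

\begin{lemma}\label{lem:rounds}
\Real\ returns a minimizer of $f$ after $O(n^3\log(nM))$ rounds.
\end{lemma}

\begin{proof}
Correctness follows from Claims~\ref{cl:split} and~\ref{cl:stop}. Each splitting round shrinks $C$, so there are fewer than $n$ of them. Initially $\Phi\le\|x(0)\|_2^2\le4nM^2$. As long as the algorithm continues, $\Phi\ge g^2/2\ge1/(2n^6)$. By Lemma~\ref{lem:potential} there are at most $1+\frac83n^3\ln(8n^7M^2)$ ascending rounds.
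\end{proof}

The integrality of $f$ was used only in Claim~\ref{cl:stop}. The other arguments show that prices can represent every base.

\begin{corollary}\label{cor:onto}
Let $f$ be a real-valued submodular function with $f(\emptyset)=0$. In the market $(\emptyset,V)$ we have $\{x(p):p\in[0,n^2]^V\}=B(f)$.
\end{corollary}

\begin{proof}
One inclusion is Claim~\ref{cl:base}. Let $z\in B(f)$. Replacing $f(S)$ by $f(S)-z(S)$ shifts all demands by $-z$. So assume $z=0$, which means $f\ge0$, $f(V)=0$ and $s=x$. Let $p$ minimize $\Phi$ on $[0,n^2]^V$. By Claim~\ref{cl:gap} it minimizes $\Phi$ on $\R^V$. Suppose that $x=x(p)\neq0$. Then $g>0$ and $x(L)<0$, so $\varphi(\Lambda)=f(L)-x(L)>0$. Some $\lambda$ therefore has $0<\varphi(\lambda)\le g/2$, and \eqref{eq:drop} contradicts the choice of $p$.
\end{proof}

To turn Lemma~\ref{lem:rounds} into a bound on time and space, it suffices to replace the interval of agents by a fine grid and to find $\lambda$ by bisection. Appendix~\ref{app:integer} describes the resulting algorithm \Int\ and proves the following theorem.

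\begin{theorem}\label{thm:integer}
\Int\ returns a minimizer of $f$ using $O(n^5\log^2(nM))$ oracle calls and $O(n^5\log n\,\log^2(nM))$ arithmetic operations. It stores $O(n)$ integers of $O(\log(nM))$ bits each.
\end{theorem}

\begin{remark}\rm
The demand is additive in $f$. Suppose that $f=\sum_kf_k$ is presented as a stream of oracles for integer submodular functions, with $\sum_k\max|f_k|\le M$. Then one pass evaluates the demand. So \Int\ needs $O(n^3\log^2(nM))$ passes and the same space, whatever the number of summands.
\end{remark}

\section{Minimization in Nearly Linear Space}
\label{sec:compact}

We now run \Real\ in exact rational arithmetic without ever storing a price. This relies on the piecewise affine structure of the demand.

\paragraph{Crossing Times and Patterns}
The lines of two goods $i\ne j$ cross at time
\[
t_{ij}(p)=\frac{p_j-p_i}{i-j}.
\]
Let $\cH$ be the list of the affine functions $t_{ij}$, $t_{ij}-1$ and $t_{ij}-t_{ik}$ of $p$, for distinct indices in $C$. It has $O(n^3)$ members. Each is named by $O(\log n)$ bits, and none depends on $f$.

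\begin{definition}
The \emph{pattern} of $p$ is the vector $\sigma=(\operatorname{sign}H(p))_{H\in\cH}$. Its \emph{region} $R(\sigma)$ is the set of all $q\in\R^C$ such that $H(q)=0$ whenever $\sigma_H=0$, and $\sigma_HH(q)\ge0$ whenever $\sigma_H\ne0$.
\end{definition}

\begin{claim}\label{cl:affine}
Let $\sigma$ be the pattern of $p$. On $R(\sigma)$ the surplus agrees with an affine map $s^\sigma$, which is given explicitly in terms of $\sigma$ and $O(n^2)$ values of $f$.
\end{claim}

\begin{proof}
Fix $i\in C$. The pattern tells us which of the times $t_{ij}(p)$ are at most $0$, which are at least $1$, and how the others are ordered. List the others as $0<t_{ij_1}(p)\le\dots\le t_{ij_r}(p)<1$, breaking ties by index. Define affine functions $\tau_0=0$, $\tau_l=t_{ij_l}$ for $1\le l\le r$, and $\tau_{r+1}=1$. Say that $j\ne i$ has \emph{crossed at stage $l$} if $t_{ij}(p)\le0$ or $j\in\{j_1,\dots,j_l\}$. Let $T_l$ consist of the goods $j<i$ that have crossed at stage $l$ and the goods $j>i$ that have not.

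A good $j<i$ belongs to $S_i(t)$ exactly when $t>t_{ij}$, and a good $j>i$ exactly when $t<t_{ij}$. At any $q\in R(\sigma)$, all the comparisons above hold as weak inequalities. Hence at prices $q$ we have $S_i(t)=T_l$ for $\tau_l(q)<t<\tau_{l+1}(q)$, and
\begin{equation}\label{eq:affine}
x_i(q)=\sum_{l=0}^{r}\big(\tau_{l+1}(q)-\tau_l(q)\big)\big(h(T_l\cup\{i\})-h(T_l)\big).
\end{equation}
Subtracting $h(C)/|C|$ defines $s^\sigma_i(q)$.
\end{proof}

\subsection{The Framework}
\label{sec:framework}

Long intermediate results will be produced bit by bit and recomputed when they are needed again. The following notion makes this precise.

\begin{definition}
A deterministic procedure is \emph{frugal} if, on a read-only input of length polynomial in $N$, it writes its result to a write-only tape in time polynomial in $N$ and in $O(n\log N)$ bits of space. It may call the oracle.
\end{definition}

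We use three closure properties.
\begin{enumerate}
\item[(F1)] \emph{The composition of a constant number of frugal procedures is frugal.} As with logarithmic-space reductions, a procedure that needs a bit of its input reruns its predecessor until this bit is produced. Each procedure keeps a copy of its own last query and repeats it before reading a bit of the answer.
\item[(F2)] \emph{A loop of polynomially many calls to a frugal procedure is frugal}, provided that each call reads only the original input and $O(n\log N)$ bits handed over by the previous call. These bits are simply stored. In particular, a frugal procedure can be applied to all items of a list.
\item[(F3)] \emph{Rational arithmetic is frugal.} Sums and products of lists of integers, and integer division, can be computed in space logarithmic in the input length. So can the binary expansion of an integer given by its residues modulo distinct primes of logarithmic length~\cite{CDL01,HAB02}. We write rationals as pairs of integers, not necessarily coprime. Then sums, products, quotients, floors, comparisons and sorting of rationals take logarithmic space as well.
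\end{enumerate}

\begin{claim}\label{cl:solve}
A nonsingular rational linear system of dimension $d=O(n)$ can be solved frugally.
\end{claim}

\begin{proof}
Clear denominators. By Cramer's rule it suffices to compute the determinant of an integer $d\times d$ matrix $B$. Hadamard's inequality gives $|\det B|<2^\ell$ with $\ell$ polynomial in $N$. Hence $\det B$ is determined by its residues modulo the first $\ell+1$ primes larger than $d$. These primes have $O(\log N)$ bits and can be enumerated by trial division.

Fix one of them and compute modulo this prime. Apply $B$ repeatedly to each unit vector in turn, and accumulate $\operatorname{tr}B^k$ for $k=1,\dots,d$. Then use Newton's identities
\[
e_0=1,\qquad ke_k=\sum_{i=1}^k(-1)^{i-1}e_{k-i}\operatorname{tr}B^i\quad(1\le k\le d)
\]
to obtain $e_d=\det B$. This needs $O(d)$ residues of storage. Output the residue and reuse the space for the next prime. Finally, compose with the conversion to binary from (F3).
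\end{proof}

\begin{lemma}\label{lem:vertex}
There is a frugal procedure for the following task. The input is a bounded rational polyhedron $Q=\{y\in\R^d:a_r\cdot y\le\beta_r\text{ for all }r\}$ with $d=O(n)$, a rational point $y^0\in Q$, and a rational vector $c$. The output is a list of $d$ linearly independent constraints that are tight at a vertex $y$ of $Q$ with $c\cdot y\ge c\cdot y^0$.
\end{lemma}

\begin{proof}
We choose indices $r_1,\dots,r_d$ and points $y^1,\dots,y^d\in Q$ such that the constraints $r_1,\dots,r_k$ are linearly independent and tight at $y^k$. Suppose that $r_1,\dots,r_{k-1}$ are chosen, and let $W$ be the matrix with rows $a_{r_1},\dots,a_{r_{k-1}}$. Let $v^k$ be the first nonzero column of the projection $I-W^{\mathsf T}(WW^{\mathsf T})^{-1}W$, which is $I$ for $k=1$. Negate it if $c\cdot v^k<0$. Since $Q$ is bounded, some $r$ has $a_r\cdot v^k>0$. Among these let $r_k$ minimize
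\[
\frac{\beta_r-a_r\cdot y^{k-1}}{a_r\cdot v^k}.
\]
Call the minimum $\mu_k\ge0$ and put $y^k=y^{k-1}+\mu_kv^k$. Then $y^k\in Q$ and $c\cdot y^k\ge c\cdot y^{k-1}$. Since $Wv^k=0$, the earlier constraints stay tight, and $a_{r_k}$ is independent of them. So $y^d$ is a vertex as required.

Only the indices are stored, which takes $O(n\log N)$ bits. We must recover $y^k$ from them without a recursion of depth $k$. Each direction $v^l$ is given directly by the input and $r_1,\dots,r_{l-1}$, through Claim~\ref{cl:solve}. The step lengths solve the system
\[
a_{r_j}\cdot\Big(y^0+\sum_{l=1}^k\mu_lv^l\Big)=\beta_{r_j}\qquad(j=1,\dots,k).
\]
This system is triangular with nonzero diagonal, because $a_{r_j}\cdot v^l=0$ for $l>j$. A second use of Claim~\ref{cl:solve} therefore gives $y^k$. So the next index is computed from the stored ones by a composition of a fixed number of frugal procedures, and (F2) applies.
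\end{proof}

\begin{lemma}\label{lem:step}
Given $A$, $C$ and rational prices $p\in[0,n^2]^C$ as input, one round of \Real, including its stopping test, can be performed frugally.
\end{lemma}

\begin{proof}
By (F3) and \eqref{eq:affine}, the pattern and the demand at given prices can be computed frugally. The same then holds for $g$, $U$, $\varphi(\Lambda)$, the splitting round and $\Compress$.

For an ascending round, list $0$, $\Lambda$, and the roots in $[0,\Lambda]$ of those functions $\lambda\mapsto H(p+\lambda\one_U)$, $H\in\cH$, that are not constant. Sort this list and evaluate $\varphi$ at each entry. Strictly between consecutive entries the pattern is constant, so $\varphi$ is affine between them by Claim~\ref{cl:affine}. Take the first consecutive pair with $\varphi(\lambda_1)<g/2\le\varphi(\lambda_2)$. Linear interpolation gives $\lambda$ with $\varphi(\lambda)=g/2$.
\end{proof}

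\subsection{Precision and Representation}

Lemma~\ref{lem:step} cannot be iterated as it stands. The new prices are too long to store, their length may grow in every round, and recomputing them from the start would multiply the running time by a polynomial per round. We therefore replace them by prices with a short \emph{code} that does not refer to earlier rounds.

The code is built by the procedure \Encode. Its first part fixes the pattern, and hence the affine map $s^\sigma$. Its second part fixes a point of $R(\sigma)$ with nearly the same surplus as $p$.

\begin{algorithm}[t]
\caption{\Encode$(A,C,p)$}
\DontPrintSemicolon
\KwIn{Rational prices $p\in[0,n^2]^C$ whose largest surplus gap is at least $1/n^3$}
Let $\sigma$ be the pattern of $p$, and let $\varepsilon_0=\min(\{1\}\cup\{|H(p)|:\sigma_H\ne0\})$.\;
Let $Q_1$ be the set of all $(q,\varepsilon)\in[0,n^2]^C\times[0,1]$ with $H(q)=0$ for $\sigma_H=0$, and $\sigma_HH(q)\ge\varepsilon$ for $\sigma_H\ne0$.\;
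Starting from $(p,\varepsilon_0)$, find a list $E_1$ of $|C|+1$ equations that define a vertex of $Q_1$ with $\varepsilon\ge\varepsilon_0$.\;
Let $\delta$ be the largest integer power of $2$ with $\delta\le\|s(p)\|_\infty/(16n^4)$, and let $z_i=\lfloor s_i(p)/\delta\rfloor$.\;
Let $Q_2$ be the set of all $q\in R(\sigma)\cap[0,n^2]^C$ with $z_i\delta\le s^\sigma_i(q)\le(z_i+1)\delta$ for all $i\in C$.\;
Starting from $p$, find a list $E_2$ of $|C|$ equations that define a vertex $p'$ of $Q_2$.\;
\Return the code $(E_1,E_2,\log_2\delta)$ of $p'$\;
\end{algorithm}

\begin{lemma}\label{lem:encode}
\Encode\ is frugal and has the following properties.
\begin{enumerate}
\item[(a)] The code has $O(n\log n+\log N)$ bits.
\item[(b)] A frugal procedure computes $p'$ from $A$, $C$ and the code alone.
\item[(c)] $p'\in[0,n^2]^C$ and $\Phi(p')\le e^{1/(8n^3)}\,\Phi(p)$.
\end{enumerate}
\end{lemma}

\begin{proof}
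The sets $Q_1$ and $Q_2$ are bounded polyhedra with $O(n^3)$ constraints, where an equation counts as two inequalities. They contain $(p,\varepsilon_0)$ and $p$, respectively. Their descriptions can be produced frugally by (F3) and Claim~\ref{cl:affine}. So Lemma~\ref{lem:vertex} finds $E_1$, with objective $\varepsilon$, and $E_2$, with objective $0$.

(a) An equation of $E_1$ sets some $q_i$ to $0$ or $n^2$, or sets $\varepsilon$ to $0$ or $1$, or sets some $H(q)$ to $0$, $\varepsilon$ or $-\varepsilon$. We record which of these it is, including the sign. An equation of $E_2$ sets some $q_i$ to $0$ or $n^2$, or some $H(q)$ to $0$, or some $s_i^\sigma(q)$ to $k\delta$ for an integer $k$. In the last case we record $i$ and $k$. Since $\delta>\|s(p)\|_\infty/(32n^4)$, we have $|k|\le32n^4+1$. So each equation takes $O(\log n)$ bits. Finally, $1/(2n^3)\le\|s(p)\|_\infty\le4M$ gives $|\log_2\delta|=O(N)$.

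(b) The system $E_1$ can be written down from the code, and Claim~\ref{cl:solve} gives its unique solution $(q,\varepsilon)$. This point lies in $Q_1$ and has $\varepsilon\ge\varepsilon_0>0$. Hence the pattern of $q$ is exactly $\sigma$. From $\sigma$ and the oracle we obtain $s^\sigma$ by \eqref{eq:affine}. Now the system $E_2$ can be written down, and its unique solution is $p'$. This is a composition of a fixed number of frugal procedures. In particular, the length of $p'$ is bounded by a fixed polynomial in $N$, whatever the length of $p$ was.

(c) Both $p$ and $p'$ lie in $Q_2\subseteq R(\sigma)$, where $s=s^\sigma$. Hence $|s_i(p')-s_i(p)|\le\delta$ for every $i$, and
\[
\|s(p')\|_2\le\|s(p)\|_2+\sqrt n\,\delta\le\Big(1+\frac1{16n^3}\Big)\|s(p)\|_2 .
\]
Squaring gives the bound.
\end{proof}

The algorithm \Compact\ is \Real\ with two changes.
\begin{enumerate}
\item[(1)] Between rounds it stores only $A$, $C$ and a code for the prices. The initial prices $p=0$ have the empty code. Each round begins by decoding.
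\item[(2)] At the end of a round it applies the stopping test to the new prices. If it does not stop, it calls \Encode\ and continues with $p'$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Let $f:2^V\to\Z$ be submodular with $|V|=n$ and $|f|\le M$. The deterministic algorithm \Compact\ returns a minimizer of $f$ in time polynomial in $n$ and $\log M$, using $O(n\log(n+\log M))$ bits of space.
\end{theorem}

\begin{proof}
Claims~\ref{cl:split} and~\ref{cl:stop} and Lemma~\ref{lem:potential} hold for every round that starts from prices in $[0,n^2]^C$, however these were obtained. So the output is correct.

By Lemmas~\ref{lem:potential} and~\ref{lem:encode}(c), an ascending round followed by \Encode\ multiplies the potential by at most $e^{-3/(8n^3)}e^{1/(8n^3)}=e^{-1/(4n^3)}$. The fewer than $n$ splitting rounds, with their calls to \Encode, together multiply it by at most $e^{1/(8n^2)}<2$. The potential starts at no more than $4nM^2$ and is at least $1/(2n^6)$ while the algorithm continues. So there are at most $n+4n^3\ln(16n^7M^2)$ rounds.

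Decoding, one round, the stopping test and \Encode\ are frugal by Lemmas~\ref{lem:step} and~\ref{lem:encode}. Their composition is frugal by (F1). It hands $O(n\log n+\log N)$ bits to the next round, so the whole loop is frugal by (F2).
\end{proof}

Reductions to SFM that keep little state of their own inherit the bound.

\begin{corollary}\label{cor:apps}
The smallest minimizer of $f$, the largest minimizer of $f$, and the point of $B(f)$ of minimum Euclidean norm can be computed exactly in polynomial time and $O(n\log N)$ bits.
\end{corollary}

\begin{proof}
The first two are the unique minimizers of $(n+1)f(S)+|S|$ and $(n+1)f(S)-|S|$. For the third we use Fujishige's decomposition algorithm~\cite{Fuj80}. It keeps an ordered partition of $V$, starting with a single block. For a block $C$, let $A$ be the union of the earlier blocks. The algorithm minimizes $|C|h(S)-|S|h(C)$ over $S\subseteq C$. If the minimum is negative and attained at $S$, it replaces $C$ by $S$ followed by $C\setminus S$. When no block can be split, the minimum-norm base has the value $h(C)/|C|$ on each block $C$.

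This takes $O(n)$ minimizations, and the partition takes $O(n\log n)$ bits. All the functions involved have values of size $O(nM)$. Their oracles can be simulated frugally from a constant number of values of $f$.
\end{proof}

\appendix

\section{The Algorithm with Integer Prices}
\label{app:integer}

Here we define \Int\ and prove Theorem~\ref{thm:integer}. Let $K=4n^5M$. The market now has the agents $t\in\{0,\dots,K-1\}$, and all prices are integers. Agent $t$ ranks the goods by increasing $p_i+ti$ and breaks ties in favor of the smaller index. The demand $x(p)$ is the average of the $K$ greedy vectors, and it is stored as the integer vector $Kx(p)$. Gaps are read off from $x(p)$, which differs from $s(p)$ by a constant.

\Int\ is \Real\ on this market, with the following changes. $\Compress$ caps the differences at $nK$ instead of $n$, so prices lie in $[0,n^2K]$. We put $\Lambda=2n^2K$. An ascending round finds $\lambda$ by bisection over the integers.

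Apart from continuity, Claims~\ref{cl:base} and~\ref{cl:wgs} hold with the same proofs. Indeed, each agent demands a greedy vector, and raising the prices of $U$ only moves goods of $U$ behind other goods. Claim~\ref{cl:gap} holds with $nK$ in place of $n$, since $|t(i-j)|<nK$. In the proof of Lemma~\ref{lem:rounds}, continuity was needed only for the existence of $\lambda$. The next claim replaces it.

\begin{claim}\label{cl:bisect}
In an ascending round, an integer $\lambda$ with $g/4\le\varphi(\lambda)\le g/2$ can be found with $O(\log(nM))$ evaluations of the demand.
\end{claim}

\begin{proof}
Consider increasing $\lambda$ by one. For $i\in U$ and $j\in L$, let $D(t)=(p_i+\lambda+ti)-(p_j+tj)$. Agent $t$ ranks $i$ before $j$ exactly when $D(t)\le\theta$, where $\theta=0$ if $i<j$ and $\theta=-1$ otherwise. So this agent changes the order of the pair only if $D(t)=\theta$. As $i\ne j$, this holds for at most one $t$. Hence at most $|U||L|\le n^2/4$ agents change their ranking.

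Every $b\in B(h)$ satisfies $-2M\le h(C)-h(L)\le b(U)\le h(U)\le2M$. Therefore
\[
\varphi(\lambda+1)-\varphi(\lambda)\le\frac{n^2}{4}\cdot\frac{4M}{K}=\frac1{4n^3}\le\frac g4 .
\]
Since $\varphi(0)=0$ and $\varphi(\Lambda)>g/2$, bisection finds in $O(\log\Lambda)$ steps an integer $\lambda$ with $\varphi(\lambda)\le g/2<\varphi(\lambda+1)$. It satisfies $\varphi(\lambda)>g/4$.
\end{proof}

\begin{claim}\label{cl:sweep}
The vector $Kx(p)$ can be computed with $O(n^2)$ oracle calls and $O(n^2\log n)$ arithmetic operations, storing $O(n)$ integers.
\end{claim}

\begin{proof}
For $i>j$ let $\kappa_{ij}=\lceil(p_j-p_i)/(i-j)\rceil$. Agent $t$ ranks $i$ before $j$ exactly when $t<\kappa_{ij}$. Start with a list holding the ranking of agent $0$, the values of $h$ on its prefixes, its greedy vector $b$, and $X=Kb$.

Call two neighbors in the list a \emph{candidate} if the larger index $i$ stands before the smaller index $j$. Keep the candidates in a heap with keys $\kappa_{ij}$. While some key is less than $K$, swap a candidate with the smallest key $\kappa$. A swap changes one prefix, so it needs one oracle call. It changes two entries of $b$, and we add $K-\kappa$ times this change to $X$. It also affects a constant number of candidates. A swapped pair never becomes a candidate again, so there are at most $\binom n2$ swaps.

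We show by induction on $t<K$ that the keys are processed in nondecreasing order, and that the list is the ranking of agent $t$ once all keys up to $t$ have been processed. Suppose that the list is the ranking of agent $t-1$. Every pair with the larger index first, adjacent or not, then has $\kappa_{ij}\ge t$. Every pair with the smaller index first is in the right order for agent $t$. Swapping candidates with key $t$ preserves both statements. When none is left, all neighbors are in the right order for agent $t$, so the list is the ranking of this agent.

A change made at key $\kappa$ thus applies to exactly the $K-\kappa$ agents $t\ge\kappa$. So $X=Kx(p)$ at the end.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integer}]
Claims~\ref{cl:split} and~\ref{cl:stop} and Lemmas~\ref{lem:potential} and~\ref{lem:rounds} use only Claims~\ref{cl:base}--\ref{cl:gap}, without continuity, and the condition $g/4\le\varphi(\lambda)\le g/2$. So \Int\ returns a minimizer after $O(n^3\log(nM))$ rounds. By Claims~\ref{cl:bisect} and~\ref{cl:sweep}, a round takes $O(n^2\log(nM))$ oracle calls and $O(n^2\log n\,\log(nM))$ arithmetic operations. As usual, writing a query is charged to the call. The algorithm stores $A$, $C$, $U$, a constant number of price and demand vectors, and the data of one sweep. These are $O(n)$ integers, each bounded in absolute value by a polynomial in $n$ and $M$.
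\end{proof}

\end{document}
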